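\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslim}{ess\,lim}

\title[Stability of Steady Nozzle Flows]{Convergence of Large Entropy Solutions to Steady Flows in a General Nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large-time behavior of entropy solutions of the isentropic Euler equations in a nozzle whose cross-section may vary by a large amount. A subsonic steady flow with small total deceleration attracts every solution of finite relative energy. This covers slow flows in any nozzle and, for $1<\gamma\le3$, all subsonic flows in a converging nozzle. Every subsonic, supersonic or nondegenerate choked flow is asymptotically stable under perturbations of small energy and arbitrary amplitude. In both results the solutions may be unbounded and may contain shocks and vacuum. A standing shock of any strength in a diverging section is asymptotically stable among bounded solutions with strong traces. The proofs use a weak entropy with positive relative flux and a space-time interaction estimate around a non-vacuum state.
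\end{abstract}
\maketitle

\noindent{\bf 2020 AMS Classification}: 35L65, 35B35, 35B40, 35Q31, 76H05.

\section{Introduction}

An isentropic gas moving through a nozzle with cross-section $A(x)$ obeys
\begin{equation}\label{euler}
\begin{cases}
\rho_t+m_x=a(x)m,\\
m_t+\left(\dfrac{m^2}{\rho}+p(\rho)\right)_x=a(x)\dfrac{m^2}{\rho},
\end{cases}
\qquad x\in\R,\ t>0.
\end{equation}
Here $\rho$ is the density, $m=\rho u$ the momentum, and $a=-A'/A$. The pressure is $p=\theta^2\rho^\gamma/\gamma$, with $\gamma>1$ and $\theta=\frac{\gamma-1}2$. We write $U=(\rho,m)$ and denote the flux by $f(U)$. Throughout, $0<A\in C^2(\R)$ and $a\in L^1\cap L^\infty$.

Solutions with large data are obtained by compensated compactness; see \cite{DiPerna83,LPT,LPS} for the straight duct. Tsuge \cite{Tsuge} and Cao, Huang and Yuan \cite{CHY} constructed nozzle flows that are bounded uniformly in time, under explicit restrictions on the integral of $|a|$. LeFloch and Westdickenberg \cite{LW} and Chen and Schrecker \cite{CS} constructed finite-energy solutions without such restrictions. The next question, mentioned in \cite{CHY}, is how these solutions behave as $t\to\infty$. One expects them to approach the steady flows of Courant and Friedrichs \cite{CF}.

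The convergence results known to us are perturbative in a strong norm. Liu \cite{Liu79,Liu82a,Liu82b} treated data of small total variation in nearly straight nozzles. He found that a standing shock is stable in a diverging section and unstable in a converging one. Rauch, Xie and Xin \cite{RXX} proved the stability of transonic shocks in finite nozzles of large variation, for small piecewise smooth perturbations. Recently Ohnawa and Suzuki \cite{OS} treated subsonic flows, choked flows and choked flows with a shock in a finite nozzle, for perturbations small in $H^2$. Their solutions develop no new shocks. For weak solutions, the relative entropy method \cite{Dafermos,DiPerna79} gives stability on finite time intervals (see \cite{Krupa} for shocks), and for all times around a gas at rest \cite{Seguin}.

In this paper we prove convergence to steady flows in the class of solutions used by the large-data theory. Put $r=\rho^\theta$ and $V=|u|+r$. The sound speed is $\theta r$. A $C^1$ steady flow $\bar U(x)$ satisfies
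\[
A\bar\rho\bar u=\bar Q,\qquad B(\bar U)=\bar B,\qquad\text{where } B(U)=\tfrac12(u^2+\theta r^2),
\]
with constants $\bar Q,\bar B$. We orient the nozzle so that $\bar u\ge0$. With the Mach number $M=\bar u/(\theta\bar r)$ we have
\begin{equation}\label{steady}
(1-M^2)\bar u'=a\bar u,\qquad (A\bar u)'=AM^2\bar u'.
\end{equation}

\begin{definition}
A $C^1$ steady flow on a line or half-line is \emph{regular} if its values lie in a compact subset of $\{\rho>0\}$ and it is of one of three types:
\begin{itemize}
\item \emph{subsonic}: $\sup M<1$;
\item \emph{supersonic}: $\inf M>1$;
\item \emph{choked}: $M<1$ to the left of a point $x_*$, $M>1$ to its right, $\bar u'(x_*)>0$, and $M$ stays away from $1$ outside each neighborhood of $x_*$.
\end{itemize}
\end{definition}

Let $p(\rho|\bar\rho)=p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)$. We measure the distance to $\bar U$ by
\[
e=\tfrac12\rho(u-\bar u)^2+\frac{p(\rho|\bar\rho)}{\gamma-1},\qquad
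\Theta=e+\rho\big(|u-\bar u|+|r-\bar r|\big)^3,\qquad E(t)=\int_\R e\,dx .
\]
Let $\av{\cdot}$ be the average over $s\in(-1,1)$ with probability density $c_\lambda(1-s^2)^\lambda$, where $\lambda=\frac{3-\gamma}{2(\gamma-1)}$, and let $\xi=u+rs$. A function $\psi$ generates a weak entropy pair \cite{LPT} and a source term:
\[
\eta_\psi=\rho\av{\psi(\xi)},\quad q_\psi=\rho\av{(u+\theta rs)\psi(\xi)},\quad
j_\psi=\rho u\av{\psi(\xi)+\theta rs\psi'(\xi)} .
\]

\begin{definition}\label{def}
A measurable pair $(\rho,u)$ on $\R\times(0,\infty)$ with $\rho\geq0$ is an \emph{entropy solution} of finite energy relative to $\bar U$ if $\rho^{\gamma+1}+\rho V^3\in L^1_{loc}$, $E\in L^\infty_{loc}(0,\infty)$, and
\[
\mu_\psi:=a\,j_\psi-\partial_t\eta_\psi-\partial_xq_\psi\ge0
\]
in distributions for each smooth convex $\psi$ with $\psi''$ of compact support. We denote by $E_0$ the essential lower limit of $E(t)$ as $t\to0$.
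\end{definition}

Affine functions $\psi$ give \eqref{euler}. The integrability conditions are those of the finite-energy theory \cite{CS}. They are automatic if $V$ is bounded, as in \cite{CHY,Tsuge}. If such a bounded solution takes data of finite relative energy strongly in $L^1_{loc}$, then $E\in L^\infty_{loc}$ by finite speed of propagation, and $E_0$ is the relative energy of the data. Our theorems apply to every entropy solution, however it was constructed. We say that $U$ \emph{converges to} $\bar U$ if
\[
\esslim_{t\to\infty}\int_{-R}^Re\,dx=0\qquad\text{for every }R>0 .
\]

\begin{theorem}[arbitrary data]\label{T1}
Let $L>0$, and let $\mathcal K$ be a compact set of states with $\rho>0$ and Mach number in $[0,\min\{1,1/\theta\})$. There are $\delta_0,C>0$, depending only on $\gamma,\mathcal K,L$, with the following property. Suppose that $\|a\|_{L^1}\le L$, that $\bar U$ is a $C^1$ steady flow with values in $\mathcal K$, and that
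\begin{equation}\label{decel}
\int_\R\max\{-\bar u',0\}\,dx\le\delta_0 .
\end{equation}
Then every entropy solution converges to $\bar U$, and
\begin{equation}\label{est1}
\esssup_{t>0}E(t)+\esssup_{x\in\R}\int_0^\infty\Theta\,dt\le CE_0 .
\end{equation}
\end{theorem}

For the other two theorems we assume that
\begin{equation}\label{beta}
|a|\le\beta\quad\text{for some positive Lipschitz function $\beta\in L^1(\R)$ with }|\beta'|\le C\beta .
\end{equation}
This holds, for example, if $|a|\le C(1+|x|)^{-1-\kappa}$ with $\kappa>0$. It does not restrict the size of $a$.

\begin{theorem}[arbitrary regular flow]\label{T2}
Assume \eqref{beta}, and let $\bar U$ be a regular steady flow on $\R$. There are $\eps_0,C>0$ such that every entropy solution with $E_0\le\eps_0$ converges to $\bar U$ and satisfies
\[
\esssup_{t>0}E(t)+\int_0^\infty\!\!\int_\R\beta\,\Theta\,dxdt\le CE_0 .
\]
\end{theorem}

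Following \cite{LV}, we say that a bounded solution has \emph{strong traces} if, for every Lipschitz curve $x=h(t)$, there are $U_l(t),U_r(t)$ such that
\[
\esssup_{0<d<1/n}\big(|U(h(t)-d,t)-U_l(t)|+|U(h(t)+d,t)-U_r(t)|\big)\to0\quad\text{in }L^1_{loc}(dt)
\]
as $n\to\infty$.

\begin{theorem}[transonic shock]\label{T3}
Assume \eqref{beta} and $A'(0)>0$. Let $\bar U$ consist of regular flows $\bar U^-$ on $x\le0$ and $\bar U^+$ on $x\ge0$, with $f(\bar U^-(0))=f(\bar U^+(0))$ and $M^-(0)>1>M^+(0)$. For every $V_0$ there are $\eps_0,C>0$ such that every entropy solution with strong traces, $V\le V_0$ and $E_0\le\eps_0$ converges to $\bar U$ and satisfies $\esssup_tE(t)\le C\sqrt{E_0}$.
\end{theorem}

\begin{remark}
Theorem \ref{T1} puts no bound on $E_0$. For $1<\gamma\le3$ the condition on $\mathcal K$ says only that the flow is subsonic. By \eqref{steady}, condition \eqref{decel} holds in each of these cases:
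\begin{itemize}
\item[(i)] the nozzle is arbitrary, and the gas is at rest or moves slowly;
\item[(ii)] $A$ is nonincreasing, with any area ratio;
\item[(iii)] $\|a\|_{L^1}$ is small, which is the geometry of \cite{Liu79}.
\end{itemize}
In Theorem \ref{T2} the perturbation may have any amplitude and infinite variation, and it may contain vacuum.
\end{remark}

\begin{remark}
Theorems \ref{T1} and \ref{T2} need neither traces nor an $L^\infty$ bound. Theorem \ref{T3} assumes both, and we do not prove that solutions with these properties exist for all data. Bounded solutions of locally bounded variation have strong traces; see \cite{Talamini} for recent work on traces for $2\times2$ systems. We do not decide whether \eqref{decel} can be dropped for subsonic flows. We also do not treat $\gamma=1$, or end states that no steady flow connects.
\end{remark}

The main difficulty is that the relative energy can grow wherever the steady flow decelerates. For smooth subsonic perturbations one uses instead a conserved acoustic energy, as in \cite{RXX,OS}. That quantity is not convex at low density, and shocks can increase it.

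For Theorem \ref{T1} we construct a weak entropy whose flux relative to a moving subsonic state is positive at all other states (Lemma \ref{flux}). It gives a local energy decay estimate in the spirit of Morawetz \cite{Morawetz}. The construction uses the exponential entropies of Lax \cite{Lax} and the odd generating functions of Lions, Perthame and Tadmor \cite{LPT}.

For Theorem \ref{T2} we extend a quadratic Lyapunov function of the linearized system to a convex weak entropy. This leaves an error on the set where $U$ is far from $\bar U$. We show that the determinant of the quadratic and cubic relative entropy pairs is positive at every state other than $\bar U$ (Lemma \ref{det}). An interaction functional of Bony's type \cite{Bony}, related to Serre's compensated integrability \cite{Serre}, then bounds the error by the \emph{square} of the energy. For Theorem \ref{T3} we add the shift and weight technique of Leger, Kang and Vasseur \cite{LV,KV}.

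Section \ref{S2} collects the entropy identities. Sections \ref{S3}, \ref{S4} and \ref{S5} contain the proofs of the three theorems. The appendix justifies integration over $\R$ for unbounded solutions.

\section{Preliminary and Formulation}\label{S2}

The eigenvalues and Riemann invariants are
\[
\lambda_1=u-\theta r,\quad\lambda_2=u+\theta r,\qquad z=u-r,\quad w=u+r .
\]
We regard states as points of the half-plane $\{z\le w\}$, whose edge is the vacuum. Then $V=\max\{w,-z\}$, the sets $\{V\le R\}$ are compact, and $\xi$ ranges over $[z,w]$. Every entropy pair satisfies $q_z=\lambda_1\eta_z$ and $q_w=\lambda_2\eta_w$. We fix a smooth even cutoff $\zeta$, nonincreasing in $|\xi|$, with $\zeta=1$ on $[-1,1]$ and $\zeta=0$ outside $[-2,2]$.

A \emph{generator} is a smooth function $\psi$ with $\psi''$ bounded. Its pair is continuous on the half-plane and smooth off the vacuum. The Hessian of an entropy with respect to $U$ is diagonal in $dz,dw$. Differentiating $\partial_m\eta_\psi=\av{\psi'}$ in $z$ and $w$ therefore gives
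\begin{equation}\label{hess}
\nabla^2\eta_\psi=\omega_1dz^2+\omega_2dw^2,\qquad
\omega_1=\tfrac\rho2\av{(1-s)\psi''},\quad\omega_2=\tfrac\rho2\av{(1+s)\psi''}.
\end{equation}
In particular $\eta_\psi$ is convex if $\psi$ is. If $\psi$ is odd and nondecreasing, then $u\av\psi\ge0$ and $\av{s\psi}\ge0$, so that
\begin{equation}\label{odd}
q_\psi\ge\vartheta\rho\av{\xi\psi(\xi)}\ge c\rho V\psi(V/2),\qquad\vartheta:=\min\{\theta,1\}.
\end{equation}
By dominated convergence, $\mu_\psi\ge0$ for all convex generators. Hence $|\mu_\psi|\le\|\psi''\|_\infty\,\mu$ for all generators, where $\mu:=\mu_{\xi^2/2}$.

Let $\bar U$ be regular. We take $\beta$ from \eqref{beta}, except in Section \ref{S3}, where $\beta=|a|+e^{-|x|}$. Then $|\bar U'|\le C\beta$ by \eqref{steady}. Put $y=(z-\bar z,w-\bar w)$ and $|y|=\max|y_i|=|u-\bar u|+|r-\bar r|$. For each small $\delta>0$,
\begin{equation}\label{equiv}
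e\simeq\Theta\simeq|y|^2\ \text{ if }|y|\le\delta;\qquad
e\simeq1+\rho V^2,\ \ \Theta\simeq1+\rho V^3\ \text{ if }|y|\ge\delta .
\end{equation}
For smooth solutions, $\partial_ty_i+\lambda_i\partial_xy_i=b_i(x,y)$, where
\[
b_1=-\theta aur-\lambda_1\bar z',\qquad b_2=\theta aur-\lambda_2\bar w' .
\]
These functions vanish at $y=0$. We write $b_{ij}=\partial_{y_j}b_i(x,0)=O(\beta)$.

Given $\psi$ and a state $\bar U$, let $\ell$ be the affine function for which $\nabla\eta_{\psi-\ell}(\bar U)=0$. The \emph{relative pair} is
\[
H_\psi=\eta_{\psi-\ell}(U)-\eta_{\psi-\ell}(\bar U),\qquad F_\psi=q_{\psi-\ell}(U)-q_{\psi-\ell}(\bar U).
\]
For example, $H_{\xi^2/2}=e$. A \emph{multiplier} is a finite sum $\Psi(x,\xi)=\sum c_k(x)\psi_k(\xi)$, with generators $\psi_k$ and Lipschitz coefficients satisfying $|c_k'|\le C\beta$. We define $H_\Psi,F_\Psi,\mu_\Psi$ by linearity, relative to $\bar U(x)$. The \emph{weights} of $\Psi$ are the values $\omega_i(x)$ of \eqref{hess} for $\Psi(x,\cdot)$ at $\bar U(x)$.

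\begin{lemma}\label{mult}
Every entropy solution and every multiplier satisfy
\begin{equation}\label{bal}
\partial_tH_\Psi+\partial_xF_\Psi=S_\Psi-\mu_\Psi,\qquad
S_\Psi:=\partial_xF_\Psi|_U+au\rho\,\partial_\rho H_\Psi|_u .
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $|\mu_\Psi|\le C\mu$. If $\partial_\xi^2\Psi\ge c\geq0$, then $\mu_\Psi\ge0$ and $H_\Psi\ge ce$.
\item[(b)] $|H_\Psi|\le Ce$, $|F_\Psi|\le C\Theta$ and $|S_\Psi|\le C(|a|+|\bar U'|+\sum|c_k'|)\Theta$. If all $\psi_k'$ are bounded, $\Theta$ may be replaced by $e$.
\item[(c)] For small $y$, up to errors $O(|y|^3)$, we have $H_\Psi=\frac12\sum\omega_iy_i^2$ and $F_\Psi=\frac12\sum\bar\lambda_i\omega_iy_i^2$. Also $S_\Psi=\mathcal S_\omega+O(\beta|y|^3)$, where
\[
\mathcal S_\omega=\tfrac12\sum_i(\bar\lambda_i\omega_i)'y_i^2+\sum_{i,j}\omega_ib_{ij}y_iy_j .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Identity \eqref{bal} is the product rule. If $\Psi$ is convex in $\xi$, freezing its coefficients on short intervals gives $\mu_\Psi\ge-\eps\mu$ for every $\eps>0$. Together with \eqref{hess} this proves (a). Since $F_{y_i}=\lambda_iH_{y_i}$, we have $S=\partial_xF|_y+\sum H_{y_i}b_i$. Taylor's formula now gives (c), and (b) for small $y$. For other states, (b) follows from \eqref{equiv} and the bounds $|\eta_\psi|\le C\rho(1+V^2)$ and $|q_\psi|+|j_\psi|\le C\rho(1+V^3)$. The last exponent drops to $2$ when $\psi'$ is bounded.
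\end{proof}

For $\Psi_*=A(x)\xi^2/2$ we have $H_{\Psi_*}=Ae$, and \eqref{steady} gives the usual relative energy identity
\begin{equation}\label{energy}
S_{\Psi_*}=-A\bar u'\big[\rho(u-\bar u)^2+M^2p(\rho|\bar\rho)\big].
\end{equation}

Fix $K\ge1+\sup V(\bar U)$. Let $g$ be a generator that vanishes on $(-\infty,K]$, with $0<g''\le1$ on $(K,\infty)$ and $g''=1$ on $[2K,\infty)$. Put $g^o(\xi)=g(\xi)-g(-\xi)$. Its pair vanishes for $V\le K$, so $F_{g^o}=q_{g^o}$. By \eqref{odd} and \eqref{equiv},
\begin{equation}\label{go}
q_{g^o}\ge0,\qquad\Theta\le C(e+q_{g^o}).
\end{equation}

\begin{lemma}\label{infty}
For every entropy solution and $0<t_0<T<\infty$,
\[
\int_{t_0}^T\!\!\int_\R\beta\Theta\,dxdt<\infty,\qquad
\lim_{R\to\infty}\frac1R\int_{t_0}^T\!\!\int_{R<|x|<2R}\Theta\,dxdt=0 .
\]
\end{lemma}

The proof is in the appendix. Test \eqref{bal} with $\zeta(x/R)$ and let $R\to\infty$, first for $\xi^2/2$ and then for a general multiplier. This shows that $\mu$ is finite on $\R\times(t_0,T)$, and that for almost all $t_0<T$,
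\begin{equation}\label{int}
\int H_\Psi(T)\,dx+\mu_\Psi\big(\R\times(t_0,T)\big)=\int H_\Psi(t_0)\,dx+\int_{t_0}^T\!\!\int S_\Psi\,dxdt .
\end{equation}

\begin{lemma}\label{conv}
If $\int_{t_0}^\infty\int\beta\Theta\,dxdt<\infty$, then $U$ converges to $\bar U$.
\end{lemma}

\begin{proof}
Let $E_R(t)=\int\zeta(x/R)e\,dx$. By \eqref{bal}, both $E_R$ and its distributional derivative are at most $C_R\int\beta\Theta\,dx$. Hence $E_R(t)\le C_R\int_{t-1}^t\int\beta\Theta$ for almost all large $t$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{Construction of an entropy with positive flux}

\begin{lemma}\label{flux}
For $\mathcal K$ as in Theorem \ref{T1}, there is a finite sum $\Psi^\sharp=\sum c_k(\bar U)\psi_k(\xi)$, with smooth $c_k$ and generators $\psi_k$, such that $F_{\Psi^\sharp}\ge\Theta$ for all $\bar U\in\mathcal K$ and all states $U$.
\end{lemma}

\begin{proof}
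Fix $\bar U\in\mathcal K$. Then $0\le\bar u<\vartheta\bar r$, so $\bar\lambda_1<0<\bar\lambda_2$ and
\[
\Delta_0:=\{\bar z\le z\le w\le\bar w\}\subset\Delta_1:=\{V\le\bar w\}.
\]
We obtain positivity first on $\Delta_0$, then on $\Delta_1$, and then everywhere.

\textbf{Step 1. The triangle $\Delta_0$.} The momentum flux $P=q_\xi=\rho u^2+p$ satisfies
\[
P_w=\lambda_2^2\rho_w\ge0,\qquad P_z=\lambda_1^2\rho_z\le0,
\]
and both inequalities are strict at $\bar U$. Hence $P<P(\bar U)$ on $\Delta_0\setminus\{\bar U\}$. We cancel the gradient of $P$ at $\bar U$ by fluxes that are uniformly small on $\Delta_0$.

Cut off $e^{N\xi}$ outside $|\xi|\le\bar w+1$. On $\Delta_0$ and near $\bar U$ its flux is
\[
q=\rho e^{Nw}\av{(u+\theta rs)e^{-Nr(1-s)}} .
\]
The substitution $1-s=\tau/N$ shows that $N^{\lambda+1}e^{-Nw}q$ converges in $C^2$ near $\bar U$, as $N\to\infty$, to a positive multiple of $\rho r^{-\lambda-1}\lambda_2$. The same holds for $e^{-N\xi}$, with $-z$ and $\lambda_1$ in place of $w$ and $\lambda_2$. Suitable multiples of the two fluxes thus have the form
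\[
q_N^+=N^{-1}e^{Ny_2}G_N^+(y),\qquad q_N^-=N^{-1}e^{-Ny_1}G_N^-(y),
\]
where $G_N^\pm(0)=1$ and $G_N^\pm$ are bounded in $C^2$ near $0$. Since $\rho=r^{2\lambda+1}$, on $\Delta_0$ we have
\[
|q_N^\pm|\le CN^\lambda r^{2\lambda+1}\min\{1,(Nr)^{-\lambda-1}\}.
\]
This is $O(1/N)$ if $\lambda\ge0$ and $O(N^\lambda)$ if $\lambda<0$.

The gradients of $q_N^+$ and $q_N^-$ at $y=0$ tend to $(0,1)$ and $(-1,0)$. So there are numbers $k_N^\pm$, with positive limits, such that
\[
F=k_N^+q_N^++k_N^-q_N^--P+\text{const}
\]
vanishes at $y=0$ together with its gradient. As $\bar\lambda_i\ne0$, $F$ is a relative flux. Put $\phi_N(\tau)=(e^{N\tau}-1-N\tau)/N\ge c\min\{N\tau^2,|\tau|\}$. Then, uniformly in $N$,
\[
F=k_N^+G_N^+\phi_N(y_2)+k_N^-G_N^-\phi_N(-y_1)+O(|y|^2).
\]
Thus $F\ge|y|^2$ on a fixed neighborhood $|y|\le\delta$, for all large $N$. On the rest of $\Delta_0$, $F$ tends uniformly to $P(\bar U)-P$. We fix $N$ so that $F>0$ on $\Delta_0\setminus\{\bar U\}$. In particular, the constant value $F_{vac}$ of $F$ at the vacuum is positive.

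\textbf{Step 2. The triangle $\Delta_1$.} Take a bounded nondecreasing generator $\psi\le0$ that vanishes exactly on $[\bar z,\infty)$. Its pair vanishes for $z\ge\bar z$, hence to infinite order at $\bar U$. Write
\[
q_\psi=\rho\av{(\vartheta\xi+(1-\vartheta)u)\psi}+(\theta-\vartheta)\rho r\av{s\psi}.
\]
The last term is nonnegative. If $U\in\Delta_1$ and $z\le\xi<\bar z$, then $u\le\bar u$ and
\[
\vartheta\xi+(1-\vartheta)u\le\bar u-\vartheta\bar r<0 .
\]
So $q_\psi\ge0$ on $\Delta_1$, and $q_\psi>0$ at the non-vacuum states of $\Delta_1\setminus\Delta_0$. The set $\{U\in\Delta_1:U\ne\bar U,\ F\le0\}$ is compact and consists of such states. Adding a large multiple of $q_\psi$ makes $F$ positive on $\Delta_1\setminus\{\bar U\}$. It does not change $F_{vac}$ or the Hessian at $\bar U$.

\textbf{Step 3. All states.} At this point $F\ge F_{vac}-C\rho(1+V^2)$. Take $g^o$ as in Section \ref{S2}, but with $\bar w$ in place of $K$. Its pair vanishes on $\Delta_1$, hence to infinite order at $\bar U$. By \eqref{odd}, its flux is nonnegative, positive at the non-vacuum states outside $\Delta_1$, and at least $c\rho V^3$ for large $V$. We add a large multiple of it and use compactness as before. The resulting relative flux has three properties:
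\begin{itemize}
\item its Hessian at $\bar U$ is positive definite;
\item it is positive at all $U\ne\bar U$;
\item it is at least $c(1+\rho V^3)$ for large $V$.
\end{itemize}
Hence $F\ge c\Theta$.

Keep the generator fixed and vary $\bar U$ slightly. Then $F$ changes by $o(1)(1+\rho V^2)$, and by $o(1)$ in $C^2$ near $\bar U$. The three properties therefore persist with uniform constants. A partition of unity on $\mathcal K$ completes the proof.
\end{proof}

\subsection{Uniform estimate and convergence}

Here all constants depend only on $\gamma,\mathcal K,L$. Normalize $A(0)=1$, so that $e^{-L}\le A\le e^L$. By \eqref{steady}, $|\bar U'|\le C|a|$. Evaluated at $\bar U(x)$, the function $\Psi^\sharp$ is thus a multiplier with $|S_{\Psi^\sharp}|\le C_0|a|\Theta$.

Take any $0\le\varphi\in C_c(\R)$ with $\int\varphi\le1$, and put
\[
d=|a|+\varphi+\delta_0^{-1}\max\{-\bar u',0\},\qquad
\phi(x)=\exp\Big((C_0+1)\int_{-\infty}^xd\Big).
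\]
By \eqref{decel}, $1\le\phi\le\exp((C_0+1)(L+2))$, whatever the value of $\delta_0$. Moreover,
\[
S_{\phi\Psi^\sharp}=\phi'F_{\Psi^\sharp}+\phi S_{\Psi^\sharp}\ge d\,\Theta .
\]
Choose $\eps>0$, independent of $\delta_0$ and $\varphi$, so that $\Psi=\Psi_*-\eps\phi\Psi^\sharp$ satisfies $\partial_\xi^2\Psi\ge A/2$. By \eqref{energy},
\[
S_\Psi\le C_1\max\{-\bar u',0\}\,e-\eps d\,\Theta\le-\eps\varphi\Theta
\]
if we set $\delta_0=\eps/C_1$. Now \eqref{int} and Lemma \ref{mult} give
\[
E(T)+\int_{t_0}^T\!\!\int\varphi\Theta\,dxdt\le CE(t_0).
\]
Taking the supremum over $\varphi$ and applying Lemma \ref{conv}, we obtain the convergence. Letting $t_0\to0$ gives \eqref{est1}. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}

\subsection{Construction of the Lyapunov entropy}

We begin with the linearized system. Diagonal Lyapunov functions with exponential weights are standard in boundary control \cite{BC}. A favorable jump of the flux between different energies near a sonic point is used in \cite{OS}.

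\begin{lemma}\label{weights}
There are Lipschitz functions $\omega_1,\omega_2$ with $c\le\omega_i\le C$ and $|\omega_i'|\le C\beta$ such that $\mathcal S_\omega\le-c\beta|y|^2$.
\end{lemma}

\begin{proof}
Smooth solutions satisfy $u_t+B_x=0$. Combining this with the conservation of mass and energy, we see that they conserve the acoustic pair
\begin{equation}\label{acoustic}
H^0=Ae+A\bar u(\rho-\bar\rho)(u-\bar u),\qquad F^0=(Am-\bar Q)(B-\bar B).
\end{equation}
The Taylor expansion in Lemma \ref{mult}(c) applies to this pair as well. Hence $\mathcal S_{\omega^0}=0$ for its weights
\[
\omega_1^0=\tfrac12A\bar\rho(1-M),\qquad\omega_2^0=\tfrac12A\bar\rho(1+M).
\]

The form $\mathcal S_\omega$ is linear in $\omega$. Where $M$ stays away from $1$, the choice $\omega_i=\phi/\bar\lambda_i$ gives
\[
\mathcal S_\omega=\tfrac12\phi'(y_1^2+y_2^2)+O(\beta|\phi||y|^2).
\]
Let $\phi=\exp(N\int_{-\infty}^x\beta)$, with $N$ large and then $\eps$ small. The lemma holds with
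\begin{equation}\label{choice}
\omega_i=\omega_i^0-\frac{\eps\phi}{\bar\lambda_i}\ \text{ (subsonic)},\qquad
\omega_i=\frac{\eps}{\phi\bar\lambda_i}\ \text{ (supersonic)}.
\end{equation}

For a choked flow, take a short closed interval around $x_*$ on which $\bar u'>0$. There we use $\omega_1=\omega_2=A\bar\rho/2$, for which $\mathcal S_\omega\le-c|y|^2$ by \eqref{energy}. On its two sides we use \eqref{choice}. For small $\eps$, both products $\bar\lambda_i\omega_i$ jump strictly downward at both ends of the interval. At the left end this is because $M>0$ and $\bar\lambda_1<0<\bar\lambda_2$. Replace each jump by linear interpolation over a very short interval. On it the negative terms $(\bar\lambda_i\omega_i)'$ dominate $\mathcal S_\omega$.
\end{proof}

\begin{lemma}\label{lyap}
There are $\delta\in(0,1)$ and a multiplier $\Psi$ with these weights such that $\partial_\xi^2\Psi\ge c$ and
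\begin{equation}\label{ly}
S_\Psi\le-c\beta\Theta+C\beta\one_{\{|y|\ge\delta\}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_\pm''=e^{\pm N\xi}\zeta(\xi/K)$. By \eqref{hess}, as $N\to\infty$ the ratio of the first weight to the second tends to $0$ for $\psi_+$ and to $\infty$ for $\psi_-$, uniformly in $x$. So for small $\kappa>0$ and large $N$ there are $c_\pm(x)\ge0$, with $|c_\pm'|\le C\beta$, such that
\[
\Psi_0=\kappa\Psi_*+c_+\psi_++c_-\psi_-
\]
has weights $\omega$. By \eqref{energy} and Lemma \ref{mult}(b), $|S_{\Psi_0}|\le C\beta e$.

Let $\phi_1=\exp(N_1\int_{-\infty}^x\beta)$. By \eqref{go}, for large $N_1$,
\[
S_{\phi_1g^o}\ge\phi_1\beta(N_1q_{g^o}-C\Theta)\ge\beta\Theta-C\beta e .
\]
Put $\Psi=\Psi_0-\eps\phi_1g^o$, with $\eps$ so small that $\partial_\xi^2\Psi\ge c$. The last term has no effect for $|y|<1$. For $|y|\le\delta$ and small $\delta$, \eqref{ly} follows from Lemmas \ref{mult}(c) and \ref{weights}. For $|y|\ge\delta$ we have $S_\Psi\le-\eps\beta\Theta+C\beta e$. There \eqref{equiv} gives $e\le\eps'\Theta+C_{\eps'}$ for every $\eps'>0$, and \eqref{ly} follows.
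\end{proof}

\subsection{The interaction estimate}

We now estimate the last term of \eqref{ly}. The key point is the following inequality.

\begin{lemma}\label{det}
Let $(H_2,F_2)$ and $(H_3,F_3)$ be the pairs generated by $\xi^2/2$ and $\xi^3/6$, relative to a non-vacuum state $\bar U$. Then
\[
D:=H_2F_3-H_3F_2>0
\]
at every state $U\ne\bar U$, including the vacuum.
\end{lemma}

\begin{proof}
The determinant is unchanged if we replace $F_i$ by $F_i-\bar uH_i$, or add a multiple of the first pair to the second. By Galilean invariance we may thus assume $\bar u=0$. For $\rho>0$, use $p$ as the variable and set
\[
\pi=p-\bar p,\quad X=\frac1{\bar\rho}-\frac1\rho,\quad I=\int_{\bar p}^ppX'\,dp,\quad
\Pi=I-\bar pX,\quad J=\int_{\bar p}^pI\,dp .
\]
Here $I$ is the increment of the specific internal energy. We have $X'>0$ and $\Pi'=\pi X'$, so $\Pi>0$ for $p\ne\bar p$. With $k=u^2/2$,
\begin{align*}
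H_2&=\rho(k+\Pi),&F_2&=uH_2+u\pi,\\
H_3&=\rho u(k/3+I),&F_3&=uH_3+kp+J .
\end{align*}
Therefore
\[
D=\rho(\alpha k^2-bk+\Pi J),\qquad\alpha=p-\tfrac23\pi,\quad b=2\pi I-J-p\Pi .
\]
If $p=\bar p$, then $D=\rho\bar pk^2$. Otherwise $D=\rho\Pi\,(\kappa^2\alpha\Pi-\kappa b+J)$ with $\kappa=k/\Pi$.

The functions $\alpha\Pi$, $b$ and $J$ vanish at $\bar p$ together with their first derivatives. Since $X''=-\nu X'/p$ with $\nu=1+1/\gamma<2$, we find
\[
(\alpha\Pi)''=\Big(p-\frac{\nu\alpha\pi}p\Big)X',\qquad b''=(2p-\nu\pi)X',\qquad J''=pX'>0 .
\]
Consequently
\[
4(\alpha\Pi)''J''-(b'')^2=\nu\big(\tfrac83-\nu\big)\pi^2(X')^2>0\qquad(p\ne\bar p).
\]
For every fixed $\kappa\in\R$, the function $\kappa^2\alpha\Pi-\kappa b+J$ is thus strictly convex in $p$. It is therefore positive for $p\ne\bar p$.

At the vacuum, $H_2=\bar p$, $F_2=H_3=0$ and $F_3=J(0)>0$.
\end{proof}

For unbounded solutions $D$ need not be integrable, and $\xi^3$ is not a generator. We therefore truncate. Let $\ell_2,\ell_3$ be the affine corrections of $\xi^2/2$ and $\xi^3/6$ at $\bar U(x)$, and define the multipliers
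\[
\Psi_2=\zeta(\xi/K)(\xi^2/2-\ell_2),\qquad\Psi_3=\zeta(\xi/K)(\xi^3/6-\ell_3).
\]
Let $\chi\ge0$ be smooth, and positive exactly for $K<|\xi|<5K$. Put
\[
D_{in}=H_{\Psi_2}F_{\Psi_3}-H_{\Psi_3}F_{\Psi_2},\qquad
D_{out}=H_\chi F_{\xi\chi}-H_{\xi\chi}F_\chi .
\]
These four multipliers have zero affine correction and compact support in $\xi$. On that support $|u|\le r+5K$. Hence each $H$ and $F$ differs from its vacuum value by at most $C\rho(1+r)$. In particular they belong to $L^2_{loc}$ for every entropy solution, because $\rho^2r^2=\rho^{\gamma+1}$.

\begin{lemma}\label{trunc}
For all $\delta,\eps\in(0,1)$ there are $\Lambda_1,\Lambda_2>0$ such that, for all $x$ and $U$,
\[
\one_{\{|y|\ge\delta\}}\le\Lambda_1D_{in}+\Lambda_2D_{out}+\eps\Theta .
\]
\end{lemma}

\begin{proof}
For $V\le K$ we have $D_{in}=D\ge0$. By Lemma \ref{det} and compactness, there is $d>0$ such that $D_{in}\ge2d$ at the vacuum and on $\{V\le K,\ |y|\ge\delta\}$.

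Let $n=\rho\av{\one_{\{|\xi|\le2K\}}}$. In the formula $q_\psi=\theta\eta_{\xi\psi}+(1-\theta)u\eta_\psi$, the last term cancels in determinants. This gives
\begin{equation}\label{Din}
D_{in}\ge2d-C\rho(1+r)-Cn^2,
\end{equation}
and
\[
D_{out}=\frac\theta2\int_z^w\!\!\int_z^w(\xi-\xi')^2\chi(\xi)\chi(\xi')\varrho(\xi)\varrho(\xi')\,d\xi d\xi'\ge0,
\]
where $\varrho(\xi)=c_\lambda(w-\xi)^\lambda(\xi-z)^\lambda$.

Suppose that $V\ge8K$ and $n>0$. By symmetry, let $w\ge8K$ and $z<2K$. Then $n\le Cw^\lambda(3K-z)^\lambda$, while $\varrho\ge cw^\lambda(3K-z)^\lambda$ on $[3K,4K]$. Hence $n^2\le CD_{out}$. By \eqref{Din} and \eqref{equiv}, there is $K'$ such that for all large $\Lambda$,
\[
D_{in}+\Lambda D_{out}\ge d-\eps d\,\Theta\qquad\text{when }V\ge K' .
\]

It remains to consider the pairs $(\bar U,U)$ with $K\le V\le K'$ and $D_{in}\le d$. They form a compact set, if $\bar U$ runs over the closure of its range. On this set $V>K$. Also $n>0$, since otherwise $D_{in}$ has its vacuum value. So $(z,w)$ meets $\{\chi>0\}$, and $D_{out}>0$. For large $\Lambda$ we obtain $D_{in}+\Lambda D_{out}\ge d$ on this set. Dividing by $d$ proves the lemma.
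\end{proof}

\begin{lemma}\label{inter}
Let $\mathcal N(T)=\int_{t_0}^T\int\beta\Theta\,dxdt$. For every $\eps>0$ there is $C_\eps$, independent of the solution, such that for almost all $t_0<T$,
\begin{equation}\label{far}
\int_{t_0}^T\!\!\int\beta\one_{\{|y|\ge\delta\}}\,dxdt\le\eps\mathcal N(T)+C_\eps\big(E(t_0)+\mathcal N(T)\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $(H,F)$ and $(\tilde H,\tilde F)$ be compactly supported $L^2$ fields on $\R^2$ whose divergences $\varsigma=H_t+F_x$ and $\tilde\varsigma$ are finite measures. Then
\begin{equation}\label{bony}
\Big|\iint(H\tilde F-\tilde HF)\,dxdt\Big|\le
\|H\|_{L^\infty_tL^1_x}\|\tilde\varsigma\|+\|\tilde H\|_{L^\infty_tL^1_x}\|\varsigma\| .
\end{equation}
For smooth fields this follows by differentiating $\iint_{x<x'}H(x,t)\tilde H(x',t)\,dxdx'$ in time. The general case follows by mollification.

Put $Y=E(t_0)+\mathcal N(T)$. By \eqref{int} for $\xi^2/2$,
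\[
\esssup_{(t_0,T)}E+\mu\big(\R\times(t_0,T)\big)\le CY .
\]
Take $\tau\in C_c^\infty(t_0,T)$ with $0\le\tau\le1$ and $\int|\tau'|\le2$. We apply \eqref{bony} to the fields
\[
\tau(t)\zeta(x/R)\,(H_{\Psi_2},F_{\Psi_2}),\qquad\tau(t)\zeta(x/R)\beta(x)\,(H_{\Psi_3},F_{\Psi_3}),
\]
and to the corresponding fields for $\chi$ and $\xi\chi$. By Lemmas \ref{mult} and \ref{infty} and the bound $|\beta'|\le C\beta$, each norm on the right of \eqref{bony} is at most $CY+o(1)$ as $R\to\infty$. Multiply the inequality of Lemma \ref{trunc} by $\tau^2\zeta(x/R)^2\beta$ and integrate. Letting $R\to\infty$ and then $\tau\to1$ gives \eqref{far}.
\end{proof}

\subsection{Uniform estimate and convergence}

Insert \eqref{ly} and \eqref{far} into \eqref{int}, and fix $\eps$ so small that the term $\eps\mathcal N$ is absorbed. We get
\begin{equation}\label{boot}
E(T)+\mathcal N(T)\le C_1E(t_0)+C_1\big(E(t_0)+\mathcal N(T)\big)^2 .
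\end{equation}
The function $\mathcal N$ is finite and continuous, and $\mathcal N(t_0)=0$. If $E(t_0)$ is small, a continuity argument gives $E(T)+\mathcal N(T)\le2C_1E(t_0)$ for almost all $T>t_0$. Let $t_0\to0$ along a sequence with $E(t_0)\to E_0$, and apply Lemma \ref{conv}. \qed

\section{Proof of Theorem \ref{T3}}\label{S5}

The flows $\bar U^\pm$ are not sonic at $0$, so they extend as steady flows to a neighborhood of $0$. The constructions of Sections \ref{S2} and \ref{S4} apply to each of them, and we mark the results by $\pm$. Write $U^\pm=\bar U^\pm(0)$ and $\lambda^-=\lambda_1(U^-)>0$.

On $\{V\le V_0\}$ we have $\Theta\simeq e$. There \eqref{ly} holds for \emph{every} multiplier with the weights of Lemma \ref{weights}, by Lemma \ref{mult}(b) and (c). Near $x=0$ the weights $\omega^+$ are the subsonic ones in \eqref{choice}. For small $\eps$ they satisfy
\begin{equation}\label{ratio}
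\frac{1-M^+}{1+M^+}<\frac{\omega_1^+}{\omega_2^+}<1\qquad\text{at }x=0 .
\end{equation}

We recall the classical description of entropy shocks $(U_l,U_r)$ with speed $\sigma$. Neither state is a vacuum, and $\sigma>\lambda_1(U_r)$. If $\sigma<\lambda_1(U_l)$, the shock is a 1-shock, and $U_r=\mathcal R(U_l,\sigma)$ is a smooth function of its arguments. As $\sigma$ decreases, $\rho_r$ increases to infinity and $z_r$ decreases. The number $\mathfrak m=(u_r-\sigma)/(\theta r_r)\in(0,1)$ also decreases, because
\[
\mathfrak m^2=\frac{1-\tau^{-\gamma}}{\gamma(\tau-1)},\qquad\tau=\rho_r/\rho_l .
\]
Put $\mathcal R(\sigma)=\mathcal R(U^-,\sigma)$, so that $\mathcal R(0)=U^+$ and $\mathcal R(\lambda^-)=U^-$. We enlarge $V_0$ so that $V<V_0$ on this arc and on the range of $\bar U$.

\subsection{Construction of the downstream entropy}

\begin{lemma}\label{hug}
There is a multiplier $\Psi^+$ with weights $\omega^+$ and $\partial_\xi^2\Psi^+\ge c$ whose pair satisfies
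\[
G(\sigma):=(F^+-\sigma H^+)(0,\mathcal R(\sigma))<0
\]
whenever $\sigma\le\lambda^-$, $\sigma\ne0$ and $V(\mathcal R(\sigma))\le V_0$.
\end{lemma}

\begin{proof}
We differentiate along the shock curve, as in \cite{DiPerna79,LV}. The Rankine--Hugoniot relation gives $(\nabla f-\sigma)\mathcal R'=\mathcal R-U^-$. For any pair $(H,F)$ relative to $U^+$, the function $G$ therefore satisfies $G(0)=G'(0)=0$ and
\[
G'=\nabla H(\mathcal R)(\mathcal R-U^-)-H(\mathcal R),\qquad
G''=\nabla^2H(\mathcal R)\big(\mathcal R',\mathcal R-U^-\big).
\]
The vector $\mathcal R-U^-$ is a multiple of $(1,\sigma)$. Its components $(dz,dw)$ at $\mathcal R$ are thus proportional to $(-(1+\mathfrak m),1-\mathfrak m)$. Also $\lambda_1-\sigma=-\theta r(1-\mathfrak m)$ and $\lambda_2-\sigma=\theta r(1+\mathfrak m)$. By \eqref{hess}, $G''<0$ provided that
\begin{equation}\label{cube}
\frac{\omega_1}{\omega_2}(\mathcal R)>\Big(\frac{1-\mathfrak m}{1+\mathfrak m}\Big)^3,\qquad\omega_2(\mathcal R)>0 .
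\end{equation}

Take a uniformly convex generator $\psi_1$ with $\psi_1''=ke^{N\xi}$ on $[-V_0,V_0]$. Its ratio $\omega_1/\omega_2$ is a function of $Nr$ that decreases from $1$ to $0$. By \eqref{ratio} we can choose $k,N>0$ so that its weights at $U^+$ are $\omega^+(0)$. Then \eqref{cube} holds at $\sigma=0$. As $\sigma$ increases, the ratio increases and its required lower bound decreases. Hence $G_{\psi_1}<0$ on $[-\sigma_0,\lambda^-]\setminus\{0\}$ for some $\sigma_0>0$.

Choose $z_0$ with $z(\mathcal R(-\sigma_0))<z_0<z(U^+)$. Take a generator $\psi_0$ that vanishes for $\xi\ge z_0$ and has $\psi_0''>0$ for $\xi<z_0$. Its entropy is convex and vanishes at $U^-$. So $G_{\psi_0}'\ge0$, with strict inequality when $z(\mathcal R)<z_0$. Also $G_{\psi_0}=0$ for $\sigma\ge0$. Thus $G_{\psi_0}\le0$ everywhere, and $G_{\psi_0}<0$ for $\sigma\le-\sigma_0$. By compactness, $\psi_1+k_0\psi_0$ has the required sign for large $k_0$.

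The weights of $\psi_1$ and $\xi^2/2$ at $U^+$ are linearly independent. So for $x$ near $0$ we can match $\omega^+(x)$ by
\[
c_1(x)\psi_1+c_2(x)\xi^2/2+k_0\psi_0,\qquad c_1(0)=1,\quad c_2(0)=0 .
\]
This function is uniformly convex for small $x$. We join it to the multiplier of Lemma \ref{lyap} by a partition of unity in $x$.
\end{proof}

\subsection{Dissipation at the shock}

\textbf{Step 1. The shift.} Let $\Psi^-$ be given by Lemma \ref{lyap}. Then $|F^-|\le C_2H^-$ for $V\le V_0$. Choose $\eps_1>0$ with
\begin{equation}\label{eps1}
G(\lambda^-)+2\eps_1H^+(0,U^-)<0 .
\end{equation}
By Lemma \ref{mult}(c), there is $\delta_1>0$ such that
\[
\lambda_1(U)>\lambda^--\eps_1,\qquad F^-\ge(\lambda^--\eps_1)H^-\qquad\text{if }|x|,|U-U^-|\le\delta_1 .
\]
Put $W(U)=\lambda^--2\eps_1-C_3|U-U^-|$, with $C_3$ so large that $W\le-C_2-1$ when $|U-U^-|\ge\delta_1$. As in \cite{LV}, solve
\[
\dot h_n=n\int_0^{1/n}W\big(U(h_n+x,t)\big)\,dx,\qquad h_n(t_0)=0 .
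\]
A subsequence converges locally uniformly to a Lipschitz curve $h$. By the trace property, for almost every $t$ the speed $\sigma=\dot h$ lies between $W(U_l)$ and $W(U_r)$. Moreover, either $U_l=U_r$ or $(U_l,U_r)$ is an entropy shock with speed $\sigma$.

In particular $\sigma\le\lambda^--2\eps_1$. If $|U_l-U^-|>\delta_1$, then also $|U_r-U^-|>\delta_1$, since a shock has $\sigma>\lambda_1(U_r)$. In that case $\sigma\le-C_2-1$. So in all cases, for $|h|\le\delta_1$,
\begin{equation}\label{left}
(F^--\sigma H^-)(h,U_l)\ge c\,e^-(h,U_l).
\end{equation}

\textbf{Step 2. Shocks close to the steady one.} Suppose that $U_r=\mathcal R(U_l,\sigma)$, and that $d=|h|+|\sigma|$ and $d_l=|U_l-\bar U^-(h)|$ are small. Write $[\rho]=\rho^+-\rho^->0$ and
\[
\kappa_1=-a(0)u^+(u^--u^+),\qquad\kappa=A(0)[\rho]\kappa_1 .
\]
Both numbers are positive because $A'(0)>0$. The Rankine--Hugoniot relation and the steady equations give
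\[
f(U_r)-f(\bar U^+(h))=\big([\rho]\sigma,\ -\rho^+\kappa_1h\big)+O(d_l)+o(d).
\]
Let $y$ be the deviation of $U_r$ from $\bar U^+(h)$. Since $\nabla f(U^+)$ is invertible, $|y|+d_l\simeq d+d_l$. Using $\rho\,dB=dP-u\,dm$ in \eqref{acoustic}, we obtain
\[
F^0(h,U_r)=-A(0)[\rho]\sigma\Big(\kappa_1h+\frac{u^+[\rho]}{\rho^+}\sigma\Big)+O(dd_l+d_l^2)+o(d^2).
\]
By \eqref{choice}, $F^+=F^0-\frac12\eps\phi(y_1^2+y_2^2)+O(|y|^3)$. Therefore
\begin{equation}\label{local}
(F^+-\sigma H^+)(h,U_r)+\kappa h\sigma\le-c(d^2+|y|^2)+Cd_l^2 .
\end{equation}

\textbf{Step 3. All traces.} Put $\mathcal B=e^-(h,U_l)+e^+(h,U_r)+h^2$. We claim that there are $\Lambda,h_0,c>0$ such that every configuration allowed in Step 1 with $|h|\le h_0$ satisfies
\begin{equation}\label{shock}
-\Lambda(F^--\sigma H^-)(h,U_l)+(F^+-\sigma H^+)(h,U_r)+\kappa h\sigma\le-c\mathcal B .
\end{equation}
Otherwise it fails along a sequence with $\Lambda\to\infty$, $h\to0$ and $c\to0$. By \eqref{left}, $U_l\to U^-$. We pass to a subsequence on which $\sigma$ and $U_r$ converge and one of two cases occurs.

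If $U_l=U_r$ along the sequence, then $\sigma\to\lambda^--2\eps_1$, and \eqref{eps1} gives a contradiction. Otherwise the jumps are eventually 1-shocks, and Lemma \ref{hug} forces $\sigma\to0$. Then \eqref{left} and \eqref{local} give a contradiction.

\subsection{Uniform estimate and convergence}

Define $e_h,\Theta_h,y_h$ relative to $\bar U^-$ for $x<h(t)$ and relative to $\bar U^+$ for $x>h(t)$. Put
\[
E_h=\int e_h\,dx,\qquad\mathcal N(T)=\int_{t_0}^T\Big(\mathcal B+\int\beta\Theta_h\,dx\Big)dt .
\]
As long as $|h|\le h_0$, apply \eqref{bal}, \eqref{ly} and \eqref{shock} to the functional
\[
\Lambda\int_{x<h}H^-dx+\int_{x>h}H^+dx+\tfrac12\kappa h^2 .
\]
This gives
\[
E_h(T)+h(T)^2+\mathcal N(T)\le CE(t_0)+C\int_{t_0}^T\!\!\int\beta\one_{\{|y_h|\ge\delta\}}\,dxdt .
\]

Repeat the proof of Lemma \ref{inter} on each side of the curve, extending the fields by zero across it. The energy identity and the divergences acquire trace terms of total mass at most $C\int\mathcal B\,dt\le C\mathcal N(T)$. Only the part of $\mu$ off the curve enters. Hence \eqref{far} holds again, and so does \eqref{boot} with $E_h(T)+h(T)^2$ in place of $E(T)$.

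For small $E(t_0)$, the continuity argument shows that $|h|$ never reaches $h_0$ and that
\[
E_h(T)+h(T)^2+\mathcal N(T)\le CE(t_0).
\]
Since $E\le E_h+C|h|$, we obtain $E\le C\sqrt{E_0}$. The function $h$ is Lipschitz and square integrable, so $h(t)\to0$. The proof of Lemma \ref{conv} applies to $e_h$, with the integrable extra term $C\mathcal B$. Thus $U$ converges to $\bar U$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{infty}]
For $4K\le n<\infty$, let $g_n$ vanish on $(-\infty,K]$ and satisfy $g_n''=g''\zeta(\xi/n)$. Let $g_\infty=g$. Denote by $\eta_n^\pm,q_n^\pm,j_n^\pm,\mu_n^\pm$ the quantities generated by $g_n(\xi)\pm g_n(-\xi)$. Then $|\mu_n^-|\le\mu_n^+$, and $\mu_n^+$ increases to $\mu_\infty^+$. By \eqref{odd} and \eqref{equiv}, uniformly in $n$,
\[
q_n^-\ge0,\quad|\eta_n^\pm|\le Ce,\quad
|q_n^\pm|+|j_n^\pm|\le C\rho V^2\min\{V,n\}\one_{\{V>K\}}\le C(q_n^-+e).
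\]

Fix $0\le\tau\in C_c^\infty(0,\infty)$ with $\tau=1$ on $[t_0,T]$. Let $Q_n^\pm(x)=\int\tau q_n^\pm\,dt$, and let $\nu_n$ be the projection of $\tau\mu_n^+$ on the $x$-axis. For finite $n$ we have $Q_n^\pm\in L^1(\R)$. The entropy balances give
\[
|(Q_n^+)'+\nu_n|\le k+C|a|Q_n^-,\qquad|(Q_n^-)'|\le\nu_n+k+C|a|Q_n^-,
\]
where $k=C\int(\tau+|\tau'|)e\,dt\in L^1(\R)$ does not depend on $n$. Integrating over $(R,\infty)$, for almost every $R$ we get
\begin{align*}
\nu_n((R,\infty))&\le Q_n^+(R)+\int_R^\infty(k+C|a|Q_n^-)\,dx<\infty,\\
\esssup_{x>R}Q_n^-&\le\nu_n((R,\infty))+\int_R^\infty(k+C|a|Q_n^-)\,dx<\infty .
\end{align*}
If $R$ is large, $\int_R^\infty|a|$ is small and the terms containing $a$ can be absorbed:
\[
\nu_n((R,\infty))\le C|Q_n^+(R)|+C\|k\|_{L^1},\qquad
\esssup_{x>R}Q_n^-\le2\nu_n((R,\infty))+2\int_R^\infty k\,dx .
\]

For almost every $R$ we have $|Q_n^+(R)|\le C\int\tau\rho V^3(R,t)\,dt<\infty$, uniformly in $n$. So the first bound shows that $\nu_\infty$ is finite near $+\infty$. The second then shows that $\esssup_{x>R}Q_\infty^-\to0$ as $R\to\infty$. The same argument applies near $-\infty$. The lemma now follows from \eqref{go}, the bound on $E$, and the local integrability of $\Theta$.
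\end{proof}

\end{document}
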